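\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathcal W}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{{\bm\epsilon}}

\begin{document}

\title{Optimal propagation of a multiparticle quantum walk from a finite region of a one-dimensional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum walk carries particles apart ballistically, at a rate that depends on their preparation. The extreme rates are known for $n$ Hadamard walkers that start from definite sites, so that only the joint coin state can be varied. In this paper, we optimize over all initial states supported on $\ell$ consecutive sites, with arbitrary entanglement among positions and coins, for every nontrivial two-state coin. We identify these states with polynomials in the particle velocities, and thereby bound the coefficient of $t^2$ in the position variance between the particles. Its maximum is determined for all $n$ and $\ell$ up to a remainder $O(\ell^{-2})$ that is uniform in $n$, and the remainder is evaluated exactly as $n\to\infty$. For many Hadamard walkers, three sites raise the known maximum per particle from $1-1/\sqrt2$ to $\sqrt2-1$, and larger regions raise it toward $1/2$. The minimum is of order $n\ell^{-4}$. The maximizing subspace has a basis of states with exchange symmetry inside two groups of particles, and the groups are of equal size when $n$ is even. The role of entanglement changes at three sites: product states are optimal for $\ell\le2$, whereas for $\ell\ge3$ every maximizing state is genuinely $n$-partite entangled.
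\end{abstract}

\maketitle

\section{Introduction}

Interference makes a quantum walker \cite{ADZ} spread over a distance proportional to the time, while a classical random walker only diffuses. Quantum walks have been applied to search \cite{SKW} and to universal computation \cite{CGW}, and walks of more than one particle have been observed with photons \cite{Sansoni} and atoms \cite{Preiss}.

For a single particle, much is known about the influence of the initial state. Konno \cite{Konno} found the limit distribution of a walker released from one site, and Grimmett \emph{et al.} \cite{GJS} expressed such limits through the group velocity. Extended initial states lead to other limit distributions \cite{Machida}, and Orthey and Amorim \cite{Orthey} calculated the spreading of Gaussian and uniform states. Recently, Liu and Chen \cite{Liu} maximized the drift of one continuous-time walker on a half line over all states on finitely many sites. They showed that the drift approaches the largest group velocity as the inverse square of the number of sites.

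With several particles, correlations in the initial state become relevant. Omar \emph{et al.} \cite{Omar} showed that entangled coins change the distance between two walkers. \v Stefa\v n\'ak \emph{et al.} \cite{Stefanak} found that they nevertheless do not extend the range of the limiting probability that two walkers end on the same side. The closest work to ours is that of Feng and Pang \cite{FP}. They determined the largest and smallest asymptotic position variance of $n$ Hadamard walkers starting from definite sites, and found optimal coin states that are symmetric within two groups of particles. They also derived matrix elements for general initial states, but carried out the optimization for the coin state alone.

This leaves the following question: if the particles may be prepared in any joint state inside a given finite region, how fast can they separate, and is entanglement needed? The method of Ref.~\cite{FP} diagonalizes a matrix on the coin space, and does not directly extend to this setting. Once the region has three sites, the first and second moments of the velocity are represented by noncommuting matrices, and the optimization becomes an interacting $n$-body problem. We treat it through an exact representation of the initial states by polynomials. The results hold for every nontrivial coin, contain the bounds of Ref.~\cite{FP} as the one-site Hadamard case, and show that both bounds are surpassed from three sites on.

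Section \ref{sec:pre} defines the problem. Section \ref{sec:var} expresses the position variance in the polynomial representation, and Sec.~\ref{sec:bounds} gives its bounds. The symmetry and entanglement of the optimized states are the subject of Sec.~\ref{sec:sym}, and Sec.~\ref{sec:con} concludes. All proofs are in the Appendix. Decimal values are evaluations of closed formulas.

\section{Preliminaries}\label{sec:pre}

A walker has the Hilbert space $\ell^2(\mathbb Z)\otimes\mathbb C^2$, and one step is
\begin{equation}
\hat U=\hat S(\hat I\otimes\hat C),\qquad
\hat S=\sum_x|x+1\rangle\langle x|\otimes|{\uparrow}\rangle\langle{\uparrow}|+\sum_x|x-1\rangle\langle x|\otimes|{\downarrow}\rangle\langle{\downarrow}|.
\end{equation}
Any coin $\hat C\in U(2)$ can be written with Pauli matrices as $e^{i\varphi_0}e^{i\varphi_1\sigma_z}(c-is\sigma_y)e^{i\varphi_2\sigma_z}$, where $c,s\ge0$ and $c^2+s^2=1$. We exclude the trivial cases $c=0$ and $s=0$. The Hadamard coin has $c=s=1/\sqrt2$, $\varphi_1=0$, and $\varphi_2=\pi/2$.

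Since $e^{i\varphi\hat x}\hat Se^{-i\varphi\hat x}=\hat Se^{i\varphi\sigma_z}$, we have
\begin{equation}\label{eq:gauge}
\hat U=e^{i\varphi_0}\,\hat G\hat S(c-is\sigma_y)\hat G^\dagger,\qquad \hat G=e^{i(\varphi_1+\varphi_2)\hat x}e^{-i\varphi_2\sigma_z}.
\end{equation}
The operator $\hat G$ acts on one particle and commutes with its position. It changes neither position distributions nor entanglement between particles, so we take $\hat C=c-is\sigma_y$.

We consider $n\ge2$ noninteracting walkers with the evolution $\hat U^{\otimes n}$. Following Ref.~\cite{FP}, we measure their separation by
\begin{equation}
\hat D=\sum_i\Big(\hat x_i-\frac1n\sum_j\hat x_j\Big)^2,\qquad
\eta=\lim_{t\to\infty}\frac{\langle\hat D\rangle_t}{t^2}.
\end{equation}
The only restriction on the initial state is that all particles lie in a region of $\ell$ consecutive sites. We write $\eta_{\max}$ and $\eta_{\min}$ for the extreme values of $\eta$, and $\eta_{\rm sep}$ for its maximum over product states and their mixtures.

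Entanglement always refers to the division into particles, each with its own position and coin. A state is \emph{genuinely $n$-partite entangled} if it is not a mixture of pure states that each factorize across some bipartition of the particles.

\section{Position variance for a finite initial region}\label{sec:var}

\subsection{Velocity operator}

Under the Fourier transform $\psi(K)=\sum_xe^{-iKx}\psi(x)$, one step becomes
\begin{equation}\label{eq:N}
\hat U_K=c\cos K-i\hat N_K,\qquad \hat N_K=\sin K\,\hat\Sigma+s\cos K\,\sigma_y,\qquad \hat\Sigma=c\sigma_z-s\sigma_x .
\end{equation}
Here $\hat\Sigma^2=1$, and $\hat N_K^2=1-c^2\cos^2K$ is a scalar. The asymptotic velocity \cite{GJS} is the operator $\hat V$ given by
\begin{equation}\label{eq:V}
\hat V_K=c\sin K\,\hat N_K^{-1},\qquad\text{so that}\qquad 1-\hat V_K^2=s^2\hat N_K^{-2},\qquad \|\hat V\|=c .
\end{equation}
We show in Appendix \ref{app:vel} that
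\begin{equation}\label{eq:eta}
\eta=\Big\langle\sum_i\Big(\hat V_i-\frac1n\sum_j\hat V_j\Big)^2\Big\rangle,\qquad
\Big|\sqrt{\langle\hat D\rangle_t}-t\sqrt\eta\,\Big|\le\sqrt n\Big(\frac{\ell-1}2+\frac1s\Big)\quad\text{for all }t .
\end{equation}
Every bound on $\eta$ therefore gives a bound at finite times as well.

Because $\hat V_{K+\pi}=\hat V_K$, the velocity does not couple even and odd sites. Hence $\eta$ is an average over the components of the state in which each particle has a definite site parity. The region contains at most
\begin{equation}
L=\lceil\ell/2\rceil
\end{equation}
sites of either parity, and exactly $L$ of one parity. Translating a single particle does not change $\eta$. It is therefore enough to optimize over $\W_L^{\otimes n}$, where $\W_L$ is the $2L$-dimensional space of states on the sites $-(L-1),-(L-3),\dots,L-1$. The projections and translations used here act on individual particles. An optimal state of the region that factorizes across some partition thus yields an optimal state in $\W_L^{\otimes n}$ that does the same.

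\subsection{Polynomial representation of the initial states}

Let $\hat\Sigma|\epsilon\rangle=\epsilon|\epsilon\rangle$ for $\epsilon=\pm1$, and put $|\Omega_\epsilon\rangle=\hat N^{L-1}|x=0\rangle|\epsilon\rangle$. Let $\Pol_L$ be the space of polynomials of degree less than $L$, with the inner product of the measure
\begin{equation}\label{eq:mu}
d\mu(v)=\Big(1+\frac vc\Big)d\mu_0(v),\qquad
d\mu_0(v)=\frac{s^{2L-1}\,dv}{\pi(1-v^2)^L\sqrt{c^2-v^2}},\qquad |v|<c .
\end{equation}
It is proven in Appendix \ref{app:poly} that the vectors of $\W_L^{\otimes n}$ are exactly
\begin{equation}\label{eq:rep}
|\Psi\rangle=\sum_{\eps\in\{\pm1\}^n}P_\eps(\epsilon_1\hat V_1,\dots,\epsilon_n\hat V_n)\,|\Omega_{\epsilon_1}\rangle\cdots|\Omega_{\epsilon_n}\rangle,\qquad P_\eps\in\Pol_L^{\otimes n},
\end{equation}
and that, for every bounded continuous function $F$,
\begin{equation}\label{eq:law}
\lim_{t\to\infty}\Big\langle F\Big(\frac{\hat x_1}t,\dots,\frac{\hat x_n}t\Big)\Big\rangle_t
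=\langle F(\hat V_1,\dots,\hat V_n)\rangle
=\sum_\eps\int F(\epsilon_1v_1,\dots,\epsilon_nv_n)\,|P_\eps|^2\,d\mu^{\otimes n}.
\end{equation}
This describes all limit distributions that can be reached from the region. For $n=L=1$ it is Konno's distribution, whose orthogonal polynomials were studied in Ref.~\cite{Hamada}. Optimization over squared polynomial densities also occurs in Lasserre's measure-based hierarchy, where de Klerk and Laurent \cite{dKL} related it to extreme zeros of orthogonal polynomials. We use the same relation below.

Let $a$ and $b$ be the real symmetric $L\times L$ matrices that represent the forms $\int v|P|^2d\mu$ and $\int v^2|P|^2d\mu$ on $\Pol_L$. By Eq.~\eqref{eq:law}, $\eta=\sum_\eps\langle P_\eps|M_\eps|P_\eps\rangle$ with
\begin{equation}\label{eq:M}
M_\eps=\frac{n-1}n\sum_ib_i-\frac1n\sum_{j\ne k}\epsilon_j\epsilon_k\,a_ja_k ,
\end{equation}
where the subscripts label particles. Up to a relabeling, the block $M_\eps$ depends only on the number $w$ of minus signs in $\eps$.

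\section{Bounds of position variance in a finite region}\label{sec:bounds}

Put $\kappa(\vartheta)=\arg(s\cos\vartheta+i\sin\vartheta)$, which increases from $0$ to $\pi$ on $[0,\pi]$. For $\lambda=1$ and $\lambda=\frac12$, let $\vartheta_\lambda$ be the unique solution of
\begin{equation}\label{eq:root}
L\kappa(\vartheta)+\lambda\vartheta=\frac\pi2 ,
\end{equation}
and define
\begin{equation}\label{eq:abc}
\beta=c^2\cos^2\vartheta_1,\qquad \alpha=\beta/c,\qquad \gamma=c\cos\vartheta_{1/2}.
\end{equation}
For one particle in the region, $\beta$ is the largest mean square velocity and $\gamma$ is the largest mean velocity (Appendix \ref{app:one}). Let $\tau_n=1$ for even $n$ and $\tau_n=1-1/n$ for odd $n$. Then, for all $n$ and $L$,
\begin{equation}\label{eq:max}
(n-1)\beta+\tau_n\alpha^2\;\le\;\eta_{\max}\;\le\;(n-1)\beta+\tau_n\gamma^2,\qquad
\gamma^2-\alpha^2\le\frac{\pi^2c^2}{4(L+1)^2},
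\end{equation}
as proven in Appendix \ref{app:bounds}. The distance between the two bounds stays bounded as $n$ grows. Section \ref{sec:ent} locates $\eta_{\max}$ between them for $n\to\infty$.

The left side of Eq.~\eqref{eq:max} is reached by a product state. It assigns $\lfloor n/2\rfloor$ particles to one sign, and the others to the opposite sign, in
\begin{equation}\label{eq:profile}
|\phi_\pm\rangle\propto\sum_{x=-(L-1),-(L-3),\dots,L-1}i^x\cos[\kappa(\vartheta_1)x]\;|x\rangle|\pm\rangle .
\end{equation}
For the Hadamard coin itself, Eq.~\eqref{eq:gauge} removes the factor $i^x$ and turns $|\pm\rangle$ into the eigenvectors of the Hadamard matrix.

For $L=1$ we have $\beta=1-s$ and $\gamma=\alpha$, so Eq.~\eqref{eq:max} is an equality. Each block is then the number
\begin{equation}\label{eq:L1}
(n-1)(1-s)+\frac{n-(n-2w)^2}{n}\,\frac{1-s}{1+s}.
\end{equation}
At $s=1/\sqrt2$ these are the eigenvalues found in Ref.~\cite{FP}. For larger regions,
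\begin{equation}\label{eq:beta}
\beta\big|_{L=2}=\frac{(1-s)(1+2s)}{1+s},\qquad
\beta=c^2-\frac{\pi^2c^2s^2}{4(L+s)^2}+O(L^{-4}).
\end{equation}
As $L\to\infty$, both bounds in Eq.~\eqref{eq:max} tend to $(n-1+\tau_n)c^2$, the largest value compatible with $\|\hat V\|=c$. Table \ref{tab} lists the constants for the Hadamard coin. Three sites already multiply the coefficient of $n$ by $\sqrt2$.

\begin{table}[h]
\caption{\label{tab}The constants of Eq.~\eqref{eq:max} for the Hadamard coin. The case $\ell=1$ is that of Ref.~\cite{FP}.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\ell$ & $\beta$ & $\alpha^2$ & $\gamma^2$\\ \hline
$1,2$ & $1-1/\sqrt2\approx0.293$ & $0.172$ & $0.172$\\
$3,4$ & $\sqrt2-1\approx0.414$ & $0.343$ & $0.384$\\
$\to\infty$ & $1/2$ & $1/2$ & $1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

The minimum is governed by the smallest velocity variance of one particle, $\nu_L=\min_{u\in\mathbb R}\lambda_{\min}(b-2ua+u^2)$. We prove in Appendix \ref{app:bounds} that
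\begin{equation}\label{eq:min}
\frac{(n-1)^2}n\,\nu_L\le\eta_{\min}\le(n-1)\nu_L,\qquad
\frac{c^2s^4}{80L^4}\le\nu_L\le\frac{31c^2}{L^4}.
\end{equation}
Thus $\eta_{\min}$ is of order $n\ell^{-4}$. A large region makes the separation arbitrarily slow, but no finite region stops it from being ballistic.

\section{Symmetry and entanglement of optimized initial states}\label{sec:sym}

\subsection{Exchange symmetry within two groups}

Feng and Pang associated a graph with a state by joining two particles whenever their exchange leaves the state unchanged. For their eigenstates, the graph consists of two complete subgraphs, one of which may be empty. We find that the maximizing states keep this structure for every coin and every region, although the blocks are no longer numbers.

Specifically, the largest eigenvalue of each block $M_\eps$ is nondegenerate, and its eigenvector is invariant under the exchange of particles $j$ and $k$ exactly when $\epsilon_j=\epsilon_k$ (Appendix \ref{app:sym}). The maximizing subspace is spanned by such eigenvectors. When $n$ is even, a block attains $\eta_{\max}$ if and only if $w=n/2$. The maximum in $\W_L^{\otimes n}$ then has degeneracy $\binom n{n/2}$ for every $L$.

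This has two consequences. First, the sum of all permutations of a maximizing block eigenvector is nonzero, so identical bosons attain $\eta_{\max}$. Second, each block may be restricted to its partially symmetric subspace. For even $n$, the exact value of $\eta_{\max}$ is the largest eigenvalue of one matrix of size $\binom{n/2+L-1}{L-1}^2$. This size is polynomial in $n$, whereas the space of initial states has dimension $(2\ell)^n$.

\subsection{Entanglement needed for optimal propagation}\label{sec:ent}

For $\ell\le2$, the polynomials in Eq.~\eqref{eq:law} are constants. Every initial state then has the same limit distribution as a mixture of the product states $|\epsilon_1\rangle\cdots|\epsilon_n\rangle$. Entanglement gives no advantage for the limiting average of any function $F$, which extends the two-particle observation of Ref.~\cite{Stefanak}. In particular, the entangled eigenstates of Ref.~\cite{FP} are degenerate with product states.

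For $\ell\ge3$ the situation is different. For every $n\ge2$, each state that attains $\eta_{\max}$ is genuinely $n$-partite entangled, and each state that attains $\eta_{\min}$ is entangled (Appendix \ref{app:ent}). If the initial region is known, a value of $\eta$ close enough to $\eta_{\max}$ therefore certifies genuine $n$-partite entanglement from position measurements alone.

The gain from entanglement can be calculated for many particles. Let $|1\rangle,\dots,|L\rangle$ be real orthonormal eigenvectors of $b$, with eigenvalues $\beta=\beta_1>\beta_2\ge\dots\ge\beta_L$. For $m\ge2$, put $g_m=\beta-\beta_m$ and $\chi_m=\langle m|a|1\rangle$, and let $g=\operatorname{diag}(g_m)$. We prove in Appendix \ref{app:large} that, for fixed $L\ge2$ and $n\to\infty$,
\begin{equation}\label{eq:large}
\eta_{\rm sep}=(n-1)\beta+\alpha^2+O(1/n),\qquad
\eta_{\max}=(n-1)\beta+\alpha^2+\Delta_L+o(1),
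\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta_L=|\chi|^2-\frac12\tr\Big[\big(g^2+4g^{1/2}\chi\chi^Tg^{1/2}\big)^{1/2}-g\Big]>0 .
\end{equation}
The gain arises because entanglement squeezes the fluctuations of the center-of-mass velocity, which do not contribute to $\hat D$. For three or four sites,
\begin{equation}\label{eq:Delta2}
\Delta_2=\frac{s(1-s)}{2(1+s)}\left[\sqrt{1+\frac{2s}{(1+s)^2}}-1\right]^2 ,
\end{equation}
which is about $0.0029$ for the Hadamard coin. The improvement proportional to $n$ thus comes from spatial coherence of the individual particles. Entanglement adds a small amount that remains positive as $n\to\infty$.

\section{Conclusions}\label{sec:con}

We have optimized the relative spreading of $n$ quantum walkers over all initial states in a finite region, for every nontrivial two-state coin. The maximal position variance is determined up to a remainder that is uniformly small in large regions and is known exactly in the many-particle limit. The minimal variance is reduced to a one-particle quantity up to a factor $1-1/n$, and decays as the fourth power of the size of the region. The exchange symmetry known for localized walkers persists in general, and entanglement becomes necessary exactly when the region has at least three sites.

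Two points remain open for $\ell\ge3$. At finite $n$ we have $\eta_{\max}$ as an eigenvalue and within the bounds \eqref{eq:max}, but not in closed form. For odd $n$, our proof shows that the most even division of the particles is optimal up to $o(1)$, but not that it is exactly optimal.

\appendix
\section*{Appendix: Proofs of the results}
\renewcommand\thesubsection{\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}

Sections \ref{app:vel} and \ref{app:poly} establish the representation of the variance, and Sec.~\ref{app:one} analyzes the matrices $a$ and $b$. Section \ref{app:bounds} derives the bounds. Sections \ref{app:sym} and \ref{app:ent} treat symmetry and entanglement, and Sec.~\ref{app:large} treats the limit of many particles.

\subsection{Long-time limit of the position}\label{app:vel}

From $\hat U^\dagger\hat x\hat U=\hat x+\hat U^\dagger\sigma_z\hat U$ we obtain
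\begin{equation}
\hat x(t):=\hat U^{-t}\hat x\hat U^t=\hat x+\sum_{t'=1}^t\hat U^{-t'}\sigma_z\hat U^{t'} .
\end{equation}
Since $\frac12\tr(\sigma_z\hat N_K)=c\sin K$, the matrix $\hat V_K$ is the component of $\sigma_z$ along $\hat N_K$, and it commutes with $\hat U_K$. The remainder $\hat R_K=\sigma_z-\hat V_K$ has norm at most $1$ and anticommutes with $\hat N_K$. Hence $\hat U_K^{-t'}\hat R_K\hat U_K^{t'}=\hat R_K\hat U_K^{2t'}$. The eigenvalues of $\hat U_K$ are $e^{\pm i\omega}$ with $\sin\omega\ge s$, so summing the geometric series gives
\begin{equation}\label{eq:xt}
\|\hat x(t)-\hat x-t\hat V\|\le1/s .
\end{equation}
Now $\langle\hat D\rangle_t^{1/2}$ is the norm of the $n$-tuple $(\hat x_i(t)\Psi)_i$ after its mean has been subtracted, and this subtraction is an orthogonal projection. Measuring positions from the center of the region, we have $\|\hat x_i\Psi\|\le(\ell-1)/2$. The triangle inequality gives Eq.~\eqref{eq:eta}. Mixed states follow by purification.

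If $\psi$ has finite support, then $e^{iu\hat V}\psi$ is smooth in $K$, and $\|\hat xe^{iu\hat V}\psi\|$ is locally bounded in $u$. Duhamel's formula and Eq.~\eqref{eq:xt} give $e^{iu\hat x(t)/t}\psi\to e^{iu\hat V}\psi$. Taking tensor products, the joint characteristic functions converge. This is the first equality of Eq.~\eqref{eq:law}.

\subsection{Derivation of the polynomial representation}\label{app:poly}

\begin{theorem}\label{thm:rep}
For every bounded function $F$,
\begin{equation}\label{eq:spec}
\langle\Omega_\epsilon|F(\hat V)|\Omega_{\epsilon'}\rangle=\delta_{\epsilon\epsilon'}\int F(\epsilon v)\,d\mu(v).
\end{equation}
The map $(P_+,P_-)\mapsto\sum_\epsilon P_\epsilon(\epsilon\hat V)|\Omega_\epsilon\rangle$ is unitary from $\Pol_L\oplus\Pol_L$ onto $\W_L$.
\end{theorem}

\begin{proof}
The eigenvalues of $\hat V_K$ are $\pm v_K$, where $v_K=c\sin K/\sqrt{1-c^2\cos^2K}$. The map $K\mapsto v_K$ is two-to-one, and $|dv/dK|=(1-v^2)\sqrt{c^2-v^2}/s$. It therefore carries $dK/2\pi$ to $f(v)\,dv$, where
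\begin{equation}\label{eq:f}
f(v)=\frac{s}{\pi(1-v^2)\sqrt{c^2-v^2}} .
\end{equation}
If $F$ is even, then $F(\hat V_K)=F(v_K)$. If $F$ is odd, then
\[
F(\hat V_K)=\frac{F(v_K)}{v_K}\,\hat V_K
=\frac{F(v_K)}{v_K}\Big(\frac{v_K^2}{c}\hat\Sigma+\frac{cs\sin K\cos K}{1-c^2\cos^2K}\,\sigma_y\Big),
\]
and the term with $\sigma_y$ is odd in $K$. In both cases,
\begin{equation}
\int_{-\pi}^\pi\frac{dK}{2\pi}F(\hat V_K)=\int F(v)\Big(1+\frac vc\hat\Sigma\Big)f(v)\,dv .
\end{equation}
By Eq.~\eqref{eq:V}, $\hat N^{2L-2}=[s^2/(1-\hat V^2)]^{L-1}$. Applying the last formula to $F(v)[s^2/(1-v^2)]^{L-1}$ gives Eq.~\eqref{eq:spec}. In particular, the map is an isometry.

For $0\le j<L$, the Fourier transform of $\hat V^j|\Omega_\epsilon\rangle$ is $(c\sin K)^j\hat N_K^{L-1-j}|\epsilon\rangle$. This is a homogeneous polynomial of degree $L-1$ in $e^{iK}$ and $e^{-iK}$, so the vector lies in $\W_L$. Both spaces have dimension $2L$, so the map is onto.
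\end{proof}

Tensor products give Eq.~\eqref{eq:rep} and the second equality of Eq.~\eqref{eq:law}. The projection onto a given $\eps$ is a product of one-particle projections. It therefore preserves factorization across any partition of the particles.

\subsection{Eigenvalues of the one-particle matrices}\label{app:one}

\begin{lemma}\label{lem:a}
The eigenvalues $z_1>\dots>z_L$ of $a$ are the values of $c\cos\vartheta$ at which $L\kappa(\vartheta)+\vartheta/2=(m-\frac12)\pi$, for $m=1,\dots,L$. They satisfy $z_1=\gamma$ and $z_L>-\gamma$. There is a real orthonormal eigenbasis $e_1,\dots,e_L$ of $a$ in which
\begin{equation}\label{eq:rank1}
b=a^2+|r\rangle\langle r|,\qquad r_m>0\ \text{ for all }m .
\end{equation}
In particular, $a$ and $b$ have no common eigenvector when $L\ge2$.
\end{lemma}

\begin{proof}
Put $v=c\cos\vartheta$, $q=(1-s)/(1+s)$, and
\[
h=s\cos\vartheta+i\sin\vartheta=\tfrac12(1+s)\,e^{i\vartheta}(1-qe^{-2i\vartheta}).
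\]
Then $|h|^2=1-v^2$, so $d\mu_0\propto|h|^{-2L}d\vartheta$. This is a Bernstein--Szeg\H o weight, and we use the classical construction of its orthogonal polynomials \cite{Szego}. For $j=0,1$, the function
\begin{equation}
Q_j(v)=\operatorname{Re}(e^{ij\vartheta}h^L)=|h|^L\cos(L\kappa+j\vartheta)
\end{equation}
is a polynomial of degree $L+j$ in $v$. The integral $\int Q_j\cos(m\vartheta)\,d\mu_0$ is proportional to $\operatorname{Re}\int_{-\pi}^{\pi}e^{ij\vartheta}\bar h^{-L}\cos(m\vartheta)\,d\vartheta$. It vanishes for $0\le m<L+j$, because $\bar h^{-L}\propto e^{iL\vartheta}(1-qe^{2i\vartheta})^{-L}$ contains only frequencies of at least $L$. So $Q_j$ is the orthogonal polynomial of degree $L+j$ for $\mu_0$.

The sum $Q_0+Q_1=2|h|^L\cos(\vartheta/2)\cos(L\kappa+\vartheta/2)$ vanishes at $v=-c$. Hence $p\propto(Q_0+Q_1)/(1+v/c)$ is a polynomial of degree $L$ that is orthogonal to $\Pol_L$ with respect to $\mu$. Its zeros are the stated numbers $z_m$.

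Normalize $p$, and let $e_m=r_mp/(v-z_m)$, with $r_m>0$ chosen so that $e_m$ is a unit vector. Then
\[
v\,e_m=z_me_m+r_mp .
\]
This gives $ae_m=z_me_m$ and $b_{mm'}=z_m^2\delta_{mm'}+r_mr_{m'}$. For $L\ge2$, no $e_m$ is an eigenvector of $b$.

Finally, $\kappa(\pi-\vartheta)=\pi-\kappa(\vartheta)$ shows that $z_L=-c\cos\vartheta'$, where $L\kappa(\vartheta')+\vartheta'/2=\pi$. Thus $\vartheta'>\vartheta_{1/2}$ and $z_L>-\gamma$.
\end{proof}

\begin{lemma}\label{lem:b}
The largest eigenvalue of $b$ is $\beta$, and it is nondegenerate. Its unit eigenvector is $\phi\propto Q_1/(v^2-\beta)$, and $\langle\phi|a|\phi\rangle=\alpha$.
\end{lemma}

\begin{proof}
The $L+1$ zeros $y_k$ of $Q_1$ lie in $(-c,c)$, and the extreme ones are $\pm\sqrt\beta$. Gaussian quadrature at these zeros has positive weights $\rho_k$ and integrates every polynomial of degree at most $2L+1$ exactly against $\mu_0$ \cite{Szego}. For $P\in\Pol_L$, therefore,
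\[
\int(\beta-v^2)|P|^2d\mu=\sum_k\rho_k(\beta-y_k^2)\Big(1+\frac{y_k}c\Big)|P(y_k)|^2\ge0 .
\]
Equality holds exactly when $P$ vanishes at the $L-1$ interior zeros, that is, when $P\propto\phi$. Since $\phi^2$ and $\mu_0$ are even, $\int v\phi^2d\mu=c^{-1}\int v^2\phi^2d\mu_0=c^{-1}\int v^2\phi^2d\mu=\beta/c$.
\end{proof}

The same proportionality of the two moments appears in Ref.~\cite{Orthey} for the wave packets considered there.

To obtain Eq.~\eqref{eq:profile}, note that $\phi$ has parity $(-1)^{L-1}$. So $\phi(\hat V_K)\hat N_K^{L-1}$ is the scalar $\phi(v_K)|N_K|^{L-1}$, where $|N_K|^2=1-c^2\cos^2K$. At $K=\pi/2-\kappa(\vartheta)$ we have $v_K=c\cos\vartheta$, $|N_K|e^{i\vartheta}=\cos\kappa+is\sin\kappa$, and $|h|=s/|N_K|$. With $\kappa_1=\kappa(\vartheta_1)$, the scalar is thus proportional to
\[
\frac{\cos L\kappa\cos\kappa-s\sin L\kappa\sin\kappa}{\sin^2\kappa-\sin^2\kappa_1}
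\;\propto\;\frac{\sin L(\kappa+\kappa_1)}{\sin(\kappa+\kappa_1)}+\frac{\sin L(\kappa-\kappa_1)}{\sin(\kappa-\kappa_1)}
=2\sum_x i^x\cos(\kappa_1x)\,e^{-iKx}.
\]
Here we used $\tan(L\kappa_1)\tan\kappa_1=1/s$, which follows from Eq.~\eqref{eq:root}.

\subsection{Proof of the bounds}\label{app:bounds}

\begin{theorem}\label{thm:bounds}
Equations \eqref{eq:max} and \eqref{eq:min} hold for all $n\ge2$ and $L\ge1$. The minimum of $\eta$ over product states is $(n-1)\nu_L$.
\end{theorem}

\begin{proof}
\emph{The maximum.} The first sum in Eq.~\eqref{eq:M} is at most $(n-1)\beta$. The operators $\epsilon_ja_j$ commute and have spectra in $[-\gamma,\gamma]$. The function $-\frac1n\sum_{j\ne k}y_jy_k$ is affine in each variable, so its maximum on $[-\gamma,\gamma]^n$ is attained at a vertex. There it equals $\gamma^2-(\sum_jy_j)^2/n\le\tau_n\gamma^2$. This proves the upper bound. The lower bound is the value of $\phi^{\otimes n}$ in a block with $w=\lfloor n/2\rfloor$.

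On $[0,\pi/2]$ we have $\kappa(\vartheta)\ge\vartheta$, so $\vartheta_1\le\pi/(2L+2)$. By Eq.~\eqref{eq:rank1}, $\gamma^2\le\beta$. Hence $\gamma^2-\alpha^2\le c^2\cos^2\vartheta_1\sin^2\vartheta_1\le c^2\vartheta_1^2$, which completes Eq.~\eqref{eq:max}. The expansion in Eq.~\eqref{eq:beta} follows from $\kappa=\vartheta/s+O(\vartheta^3)$.

\emph{The minimum.} In a product state with mean velocities $m_i$, whose average is $\bar m$,
\[
\eta=\frac{n-1}n\sum_i\operatorname{Var}\hat V_i+\sum_i(m_i-\bar m)^2\ge(n-1)\nu_L .
\]
Equality holds for $n$ copies of a state of least variance.

For a general state, write $y_i=\epsilon_iv_i$, and let $u_i$ be the average of the $y_j$ with $j\ne i$. Then $\sum_i(y_i-\bar y)^2=(1-1/n)^2\sum_i(y_i-u_i)^2$. When the other variables are fixed, $P_\eps$ is an element of $\Pol_L$ in the variable $v_i$. Therefore
\[
\int(y_i-u_i)^2|P_\eps|^2d\mu(v_i)\ge\nu_L\int|P_\eps|^2d\mu(v_i).
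\]
Integrating over the other variables and summing over $i$ and $\eps$ gives $\eta\ge(n-1)^2\nu_L/n$.

\emph{Upper bound on $\nu_L$.} For $L\le2$ it follows from $\nu_L\le c^2$. For $L\ge3$, take a unit vector in the span of $e_1,e_2$ that is orthogonal to $r$, and take $u=(z_1+z_2)/2$. Equation \eqref{eq:rank1} gives $\nu_L\le(z_1-z_2)^2/4$. By Lemma \ref{lem:a}, $z_2=c\cos\vartheta$ with $\vartheta<\pi/2$, and hence $\vartheta\le3\pi/2L$. So $\nu_L\le(c\vartheta^2/4)^2\le(9\pi^2/16)^2c^2/L^4<31c^2/L^4$.

\emph{Lower bound on $\nu_L$.} A unit vector $\psi\in\W_L$ satisfies $\|\psi(K)\|^2\le L$ by the Cauchy--Schwarz inequality. Its velocity density is therefore at most $2Lf(v)\le2L/(\pi s\sqrt{c^2-v^2})$. Among intervals of length $2\delta\le2c$, this bound has its largest integral on an interval ending at $\pm c$. Thus, for every $u$,
\[
\Pr(|V-u|\le\delta)\le\frac{4L}{\pi s}\arcsin\sqrt{\delta/c}\le\sqrt{\delta/\delta_0},\qquad \delta_0=\frac{cs^2}{4L^2}.
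\]
It follows that $\langle(\hat V-u)^2\rangle\ge\int_0^{\delta_0}2\delta\,(1-\sqrt{\delta/\delta_0})\,d\delta=\delta_0^2/5$, as claimed.
\end{proof}

\subsection{Proof of the exchange symmetry}\label{app:sym}

\begin{theorem}\label{thm:PF}
The largest eigenvalue of $M_\eps$ is nondegenerate, and its eigenvector $\Psi_\eps$ can be chosen with strictly positive coordinates in the basis $e_{m_1}\otimes\dots\otimes e_{m_n}$. The corresponding state is invariant under the exchange of particles $j$ and $k$ if and only if $\epsilon_j=\epsilon_k$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:rank1}, $M_\eps$ is a diagonal matrix plus $\frac{n-1}n\sum_i|r\rangle\langle r|_i$. Its off-diagonal entries are nonnegative, and they are positive between basis vectors that differ in one factor. The matrix is thus irreducible, and the first claim is the Perron--Frobenius theorem.

If $\epsilon_j=\epsilon_k$, the exchange commutes with $M_\eps$ and permutes the basis, so it fixes the positive eigenvector. Otherwise it maps the state into a different block, which is orthogonal to the original one.
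\end{proof}

The next proof adapts the reflection-positivity argument of Lieb \cite{Lieb}.

\begin{theorem}\label{thm:bal}
For even $n$, the largest eigenvalue of $M_\eps$ equals $\eta_{\max}$ if and only if $\sum_i\epsilon_i=0$.
\end{theorem}

\begin{proof}
All blocks with $\sum_i\epsilon_i=0$ have the same largest eigenvalue, which we call $\eta_*$. Consider any $\eps$. Since $M_{-\eps}=M_\eps$, we may relabel so that $\epsilon_i=1$ for $i\le n/2$. On $\Pol_L^{\otimes n/2}$ define
\[
X=\sqrt{\frac2n}\sum_{i\le n/2}a_i,\qquad
Y=-\sqrt{\frac2n}\sum_{i\le n/2}\epsilon_{i+n/2}\,a_i,\qquad
H_X=\sum_{i\le n/2}\frac{(n-1)b_i+a_i^2}n-\frac{X^2}2,
\]
and define $H_Y$ in the same way. Then
\[
M_\eps=M[X,Y]:=H_X\otimes1+1\otimes H_Y+X\otimes Y .
\]
Both $M[X,X]$ and $M[Y,Y]$ are blocks whose signs sum to zero.

Take a real Schmidt decomposition $\Psi_\eps=\sum_k\lambda_ku_k\otimes u_k'$ with $\lambda_k>0$. Put $\Psi_X=\sum_k\lambda_ku_k\otimes u_k$ and $\Psi_Y=\sum_k\lambda_ku'_k\otimes u'_k$, which are unit vectors. With $X_{kl}=\langle u_k|X|u_l\rangle$ and $Y_{kl}=\langle u'_k|Y|u'_l\rangle$, expansion gives
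\begin{equation}
\langle M[X,Y]\rangle_{\Psi_\eps}=\frac12\langle M[X,X]\rangle_{\Psi_X}+\frac12\langle M[Y,Y]\rangle_{\Psi_Y}-\frac12\sum_{k,l}\lambda_k\lambda_l(X_{kl}-Y_{kl})^2\le\eta_* .
\end{equation}
Hence $\eta_{\max}=\eta_*$.

Suppose that equality holds. Then $X_{kl}=Y_{kl}$, and $\Psi_X$ and $\Psi_Y$ are top eigenvectors of their blocks. In terms of $\Lambda=\sum_k\lambda_k|u_k\rangle\langle u_k|\ge0$, the eigenvalue equation for $\Psi_X$ reads
\[
H_X\Lambda+\Lambda H_X+X\Lambda X=\eta_*\Lambda .
\]
For $y\in\ker\Lambda$ this gives $\langle Xy|\Lambda|Xy\rangle=0$. So $X$ preserves the kernel of $\Lambda$, and hence also its range.

By Theorem \ref{thm:PF}, no entry of $\Lambda$ vanishes in the product eigenbasis of the $a_i$. Each vector of this basis thus has a nonzero projection onto the range of $\Lambda$, and that projection is an eigenvector of $X$ with the same eigenvalue. Therefore $X$ and the matrix $(X_{kl})$ have the same set of eigenvalues. The same holds for $Y$, so $X$ and $Y$ have the same largest eigenvalue.

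By Lemma \ref{lem:a}, the largest eigenvalue of $-a$ is strictly smaller than that of $a$. Equality thus forces $\epsilon_i=-1$ for all $i>n/2$.
\end{proof}

\subsection{Entanglement of the optimized states}\label{app:ent}

\begin{theorem}\label{thm:gme}
Let $L\ge2$ and $n\ge2$. Every state with $\eta=\eta_{\max}$ is genuinely $n$-partite entangled. Moreover $\eta_{\min}<(n-1)\nu_L$, so every state with $\eta=\eta_{\min}$ is entangled.
\end{theorem}

\begin{proof}
A maximizing mixed state decomposes only into maximizing pure states. It thus suffices to exclude a pure maximizer that factorizes across a bipartition $A|B$. Each of its nonzero components in a block would also be maximizing and would also factorize. We would then have $\Psi_\eps=\psi_A\otimes\psi_B$ for some $\eps$.

Put $a_A=\sum_{i\in A}\epsilon_ia_i$, and define $a_B$ likewise. The only term of $M_\eps$ that acts on both parts is $-\frac2na_A\otimes a_B$. Projecting the eigenvalue equation onto $\psi_A^\perp\otimes\psi_B^\perp$ shows that $\psi_A$ is an eigenvector of $a_A$, or that $\psi_B$ is one of $a_B$. But these matrices are diagonal and are not multiples of the identity, while all coordinates of $\psi_A$ and $\psi_B$ are nonzero by Theorem \ref{thm:PF}. This is a contradiction.

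Now suppose that $\eta_{\min}=(n-1)\nu_L$, and let $\psi\in\Pol_L$ have variance $\nu_L$. Then $\psi^{\otimes n}$ is an eigenvector of $M_{(1,\dots,1)}$. Projecting onto $\psi^\perp\otimes\psi^\perp\otimes\psi^{\otimes(n-2)}$ shows that $\psi$ is an eigenvector of $a$. Then $\psi^{\otimes n}$ is an eigenvector of $\sum_ib_i$, so $\psi$ is also one of $b$. This contradicts Lemma \ref{lem:a}.
\end{proof}

The states that are not genuinely $n$-partite entangled form a compact set. Their values of $\eta$ are therefore bounded away from $\eta_{\max}$.

\subsection{Limit of many particles}\label{app:large}

The constant $\Delta_L$ has the form of a Bogoliubov correction to a mean-field energy \cite{HP,Seiringer}. We give a direct proof that covers all blocks at once.

\begin{theorem}
Equations \eqref{eq:large} and \eqref{eq:Delta} hold for every fixed coin and every fixed $L\ge2$.
\end{theorem}

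\begin{proof}
\emph{Product states.} It suffices to consider a product state in one block. By Eq.~\eqref{eq:M}, its value is at most $\frac1n\sum_i[(n-1)\langle b_i\rangle+\langle a_i\rangle^2]$.

A one-particle state $\rho$ with $\langle1|\rho|1\rangle=1-y^2$ satisfies
\begin{equation}\label{eq:trace}
\big\|\rho-|1\rangle\langle1|\big\|_1\le2y .
\end{equation}
Hence $\langle b\rangle\le\beta-g_2y^2$ and $\langle a\rangle^2\le\alpha^2+4c^2y$. Maximizing over $y$ gives
\[
\eta_{\rm sep}\le(n-1)\beta+\alpha^2+\frac{4c^4}{(n-1)g_2}.
\]
The product state of Eq.~\eqref{eq:profile} gives the matching lower bound.

\emph{Upper bound on $\eta_{\max}$.} By Eq.~\eqref{eq:rank1},
\begin{equation}\label{eq:split}
n\beta-M_\eps=H_0+\xi_0^2+\frac1n\sum_i|r\rangle\langle r|_i,\qquad
H_0=\sum_i(\beta-b_i),\qquad \xi_0=\frac1{\sqrt n}\sum_i\epsilon_ia_i .
\end{equation}
All three terms are nonnegative. In a maximizing block eigenvector, Eq.~\eqref{eq:max} thus gives $\langle H_0\rangle\le\beta$. The mean number of particles outside $|1\rangle$ is then at most $\beta/g_2$. By Eq.~\eqref{eq:trace} and the Cauchy--Schwarz inequality, every fixed one-particle operator $o$ satisfies
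\begin{equation}\label{eq:one}
\frac1n\sum_i\langle o_i\rangle=\langle1|o|1\rangle+O(n^{-1/2}).
\end{equation}
In particular, the last term of Eq.~\eqref{eq:split} tends to $\langle1|b-a^2|1\rangle=\beta-\alpha^2-|\chi|^2$.

For $m\ge2$ define
\[
d_m=\frac1{\sqrt n}\sum_i\epsilon_i|1\rangle\langle m|_i,\qquad
\xi_m=\frac{\sqrt{g_m}}2(d_m+d_m^\dagger),\qquad
\zeta_m=\frac{\sqrt{g_m}}{2i}(d_m-d_m^\dagger).
\]
The Cauchy--Schwarz inequality gives $d_m^\dagger d_m\le\sum_i|m\rangle\langle m|_i$. We also have $[d_m,d_m^\dagger]\le1$. Therefore
\begin{equation}\label{eq:gram}
\langle H_0+\xi_0^2\rangle\ge\tr\Gamma-\tfrac12\tr g ,
\end{equation}
where $\Gamma$ is the matrix of expectations of all products of two of the $2L-1$ Hermitian operators $\xi_0,\xi_m,\zeta_m$. It is positive semidefinite, so $2\tr\Gamma=\|\Gamma\|_1+\|\Gamma^T\|_1\ge\|\Gamma-\Gamma^T\|_1$.

The entries of $\Gamma-\Gamma^T$ are expectations of commutators, and each has the form \eqref{eq:one} because $\epsilon_i^2=1$. Up to $O(n^{-1/2})$, the only nonzero ones are
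\[
\langle[\xi_m,\zeta_m]\rangle=\tfrac i2g_m,\qquad \langle[\xi_0,\zeta_m]\rangle=i\sqrt{g_m}\,\chi_m ,
\]
and their transposes. The limiting matrix is thus $i\left(\begin{smallmatrix}0&J\\-J^T&0\end{smallmatrix}\right)$ with $J^TJ=\frac14g^2+g^{1/2}\chi\chi^Tg^{1/2}$. Its trace norm is $2\tr(J^TJ)^{1/2}$. Equation \eqref{eq:gram} becomes
\begin{equation}
\langle H_0+\xi_0^2\rangle\ge E-O(n^{-1/2}),\qquad
E=\frac12\tr\Big[\big(g^2+4g^{1/2}\chi\chi^Tg^{1/2}\big)^{1/2}-g\Big].
\end{equation}
Since $\Delta_L=|\chi|^2-E$, we obtain $\eta_{\max}\le(n-1)\beta+\alpha^2+\Delta_L+O(n^{-1/2})$.

\emph{Lower bound on $\eta_{\max}$.} Consider $L-1$ bosonic modes $A_m=(X_m+iP_m)/\sqrt2$ with the Hamiltonian
\[
H_B=\sum_mg_mA_m^\dagger A_m+\Big[\sum_m\chi_m(A_m+A_m^\dagger)\Big]^2
=\tfrac12P^TgP+\tfrac12X^T(g+4\chi\chi^T)X-\tfrac12\tr g .
\]
Its squared normal frequencies are the eigenvalues of $g^{1/2}(g+4\chi\chi^T)g^{1/2}$, so its ground energy is $E$. Given $\delta>0$, truncating its Gaussian ground state yields a finite superposition $\Phi$ of number states with energy below $E+\delta$.

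Take a block with $|\sum_i\epsilon_i|\le1$. Replace each number state in $\Phi$ by the unit vector $|\bm k\rangle\propto\prod_m(d_m^\dagger)^{k_m}|1\rangle^{\otimes n}$. After the local sign changes $|m\rangle_i\to\epsilon_i|m\rangle_i$ for $m\ge2$, these are the usual symmetric occupation states. They are orthonormal, and their span is invariant under $d_m$ and $d_m^\dagger$. With $|\bm k|=\sum_mk_m$,
\[
H_0|\bm k\rangle=\sum_mg_mk_m|\bm k\rangle,\qquad
d_m^\dagger|\dots k_m\dots\rangle=\sqrt{(k_m+1)(1-|\bm k|/n)}\;|\dots k_m+1\dots\rangle .
\]
Writing $\Pi=1-|1\rangle\langle1|$, we also have
\[
\xi_0=\sum_m\chi_m(d_m+d_m^\dagger)+\frac1{\sqrt n}\sum_i\epsilon_i\big[\alpha+\Pi_i(a_i-\alpha)\Pi_i\big].
\]
The second term, applied to $|\bm k\rangle$, has norm at most $c(1+2|\bm k|)/\sqrt n$. Hence $\langle H_0+\xi_0^2\rangle\to\langle\Phi|H_B|\Phi\rangle$ in these trial states.

The number of particles outside $|1\rangle$ is bounded, so Eq.~\eqref{eq:one} applies again. Letting $n\to\infty$ and then $\delta\to0$ in Eq.~\eqref{eq:split} completes the proof of Eq.~\eqref{eq:large}.

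\emph{Positivity.} By Lemma \ref{lem:a}, $|1\rangle$ is not an eigenvector of $a$, so $\chi\ne0$. The bosonic vacuum has mean energy $|\chi|^2$ and is not an eigenvector of $H_B$. Thus $E<|\chi|^2$, that is, $\Delta_L>0$.
\end{proof}

We finally evaluate the small cases, writing $u=v/c$. For $L=1$, $Q_1=(1+s)u^2-1$, which gives $\beta=1-s$ and Eq.~\eqref{eq:L1}. For $L=2$,
\[
Q_1=u\big[(1+s)^2u^2-(1+2s)\big],\qquad p\propto(1+s)^2u^2-2su-1 .
\]
The first polynomial gives $\beta$ in Eq.~\eqref{eq:beta}. The second gives
\[
\gamma=c\,\frac{s+\sqrt{s^2+(1+s)^2}}{(1+s)^2},\qquad \tr a=\frac{2cs}{(1+s)^2},\qquad \det a=-\frac{c^2}{(1+s)^2}.
\]
Hence $\chi^2=\alpha(\tr a-\alpha)-\det a=c^2s^2/(1+s)^4$. Every state on one site has $\langle\hat V^2\rangle=1-s$, so taking the trace over $\W_2$ gives $\tr b=2(1-s)$. Thus $g=2\beta-\tr b=2s(1-s)/(1+s)$. Equation \eqref{eq:Delta} becomes $\Delta_2=\frac g4\big(\sqrt{1+4\chi^2/g}-1\big)^2$, which is Eq.~\eqref{eq:Delta2}.

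\begin{thebibliography}{99}
\bibitem{ADZ} Y. Aharonov, L. Davidovich, and N. Zagury, Quantum random walks, Phys. Rev. A \textbf{48}, 1687 (1993).
\bibitem{SKW} N. Shenvi, J. Kempe, and K. B. Whaley, Quantum random-walk search algorithm, Phys. Rev. A \textbf{67}, 052307 (2003).
\bibitem{CGW} A. M. Childs, D. Gosset, and Z. Webb, Universal computation by multiparticle quantum walk, Science \textbf{339}, 791 (2013).
\bibitem{Sansoni} L. Sansoni \emph{et al.}, Two-particle bosonic-fermionic quantum walk via integrated photonics, Phys. Rev. Lett. \textbf{108}, 010502 (2012).
\bibitem{Preiss} P. M. Preiss \emph{et al.}, Strongly correlated quantum walks in optical lattices, Science \textbf{347}, 1229 (2015).
\bibitem{Konno} N. Konno, Quantum random walks in one dimension, Quantum Inf. Process. \textbf{1}, 345 (2002).
\bibitem{GJS} G. Grimmett, S. Janson, and P. F. Scudo, Weak limits for quantum random walks, Phys. Rev. E \textbf{69}, 026119 (2004).
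\bibitem{Machida} T. Machida, Realization of the probability laws in the quantum central limit theorems by a quantum walk, arXiv:1208.1005.
\bibitem{Orthey} A. C. Orthey Jr. and E. P. M. Amorim, On the spreading of quantum walks starting from local and delocalized states, arXiv:1706.06257.
\bibitem{Liu} K. Liu and D. Chen, Maximal-velocity deficit under a finite-support constraint in a hard-wall half-line continuous-time quantum walk, arXiv:2609.01970.
\bibitem{Omar} Y. Omar, N. Paunkovi\'c, L. Sheridan, and S. Bose, Quantum walk on a line with two entangled particles, Phys. Rev. A \textbf{74}, 042304 (2006).
\bibitem{Stefanak} M. \v Stefa\v n\'ak, S. M. Barnett, B. Koll\'ar, T. Kiss, and I. Jex, Directional correlations in quantum walks with two particles, New J. Phys. \textbf{13}, 033029 (2011).
\bibitem{FP} D. Feng and S. Pang, Optimization for the propagation of a multiparticle quantum walk in a one-dimensional lattice, arXiv:2212.05452.
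\bibitem{Hamada} M. Hamada, N. Konno, and W. Mlotkowski, Orthogonal polynomials induced by discrete-time quantum walks in one dimension, arXiv:0903.4047.
\bibitem{dKL} E. de Klerk and M. Laurent, Worst-case examples for Lasserre's measure-based hierarchy for polynomial optimization on the hypercube, arXiv:1804.05524.
\bibitem{Szego} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Secs. 2.6 and 3.4.
\bibitem{Lieb} E. H. Lieb, Two theorems on the Hubbard model, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{HP} T. Holstein and H. Primakoff, Field dependence of the intrinsic domain magnetization of a ferromagnet, Phys. Rev. \textbf{58}, 1098 (1940).
\bibitem{Seiringer} R. Seiringer, The excitation spectrum for weakly interacting bosons, Commun. Math. Phys. \textbf{306}, 565 (2011).
\end{thebibliography}

\end{document}
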